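\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathsf T}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title[Uniform asymptotics for trace-sum averages]{Sums of von Mangoldt convolutions: uniform asymptotics for trace-sum averages over $U(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unitary trace-sum average $I_k(n;N)$ gives the large-$q$ variance of short-interval sums of $\Lambda^{*k}$ over $\mathbb F_q[T]$. Irfan showed that it equals $\delta_k(c)N^{2k-1}+O(N^{2k-2})$ when $k$ is fixed and $c=n/N$ lies in a compact subset of $(0,\infty)$. We remove both restrictions and find the size of the largest error, with the sharp constant as $k\to\infty$. An exact piecewise polynomial formula for $I_k(n;N)$ determines every breakpoint of $\delta_k$ and the jump there. We also show that $\delta_k(c)$, for large $k$, leaves its diagonal approximation between $c=\frac14\sqrt k$ and $c=2\sqrt k$, following an explicit limit law. For $c\le(2-\eps)\sqrt k$, the relation $I_k(n;N)\sim\delta_k(c)N^{2k-1}$ holds if and only if $k=o(n^{2/3})$.
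\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation from almost primes.}
Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KRRR} used integrals over the unitary group to predict the variance of divisor sums in short intervals. For the $k$-fold convolution $\Lambda^{*k}$ of the von Mangoldt function, the relevant integral is
\begin{equation}
I_k(n;N):=\int_{U(N)}\biggl|\sum_{\substack{j_1+\cdots+j_k=n\\ j_i\ge1}}\Tr(U^{j_1})\cdots\Tr(U^{j_k})\biggr|^2dU,
\end{equation}
where $dU$ is Haar probability measure. Indeed, Kuperberg and Lal\'in \cite{KL} consider sums of $\Lambda^{*k}$ over intervals of $q^{h+1}$ monic polynomials of degree $n$. They prove that the variance, divided by $q^{h+1}$, tends to $I_k(n;n-h-2)$ as $q\to\infty$.

\subsection{Trace averages over the unitary group.}
The leading term of this integral was found by Irfan \cite{Irf}. Throughout, $R:=\lfloor\sqrt k\rfloor$, the symbol $[u^k]$ extracts a coefficient, and $|\mathbf x|$ is the sum of the entries of a vector $\mathbf x$. For $\mathbf x,\mathbf y\in\mathbb R^r$, put
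\begin{equation}\label{eq:Phi}
\Theta_m(x,y):=\sum_{a+b=m-1}\frac{(-1)^bx^ay^b}{m\,(a!\,b!)^2},\qquad
\Phi_{k,r}(\mathbf x,\mathbf y):=k!\,[u^k]\det\Bigl[\sum_{m\ge1}u^m\Theta_m(x_i,y_j)\Bigr].
\end{equation}
For real $n,N>0$, let
\begin{equation}\label{eq:J}
J_k(n;N):=\sum_{r=1}^{R}\frac1{r!^2}\int_{\mathbb R_{\ge0}^r\times[0,N]^r}\Phi_{k,r}(\mathbf x,\mathbf y)^2\,\delta(|\mathbf x|+|\mathbf y|-n)\,d\mathbf x\,d\mathbf y,
\end{equation}
with $\delta$ the Dirac distribution, and let $\delta_k(c):=J_k(c;1)$. As $\Phi_{k,r}$ is homogeneous of degree $k-r$, we have $J_k(n;N)=\delta_k(n/N)N^{2k-1}$.

\begin{theorem}[Irfan \cite{Irf}, Theorem 2.1]\label{thm:irfan}
Fix $k\ge1$ and a compact set $\mathcal K\subset(0,\infty)$. For $c\in\mathcal K$,
\[
I_k(\lfloor cN\rfloor;N)=\delta_k(c)N^{2k-1}+O_{k,\mathcal K}(N^{2k-2}).
\]
\end{theorem}

The same paper shows that $\delta_k$ is piecewise polynomial, with breakpoints among $1,\dots,R$, and is at least $C^{2r-2}$ at $c=r$. It leaves open whether all these breakpoints occur. It also conjectures that $\delta_k(c)$ governs the variance over the integers in intervals of length $X^{1-1/c}$. Baluyot, Conrey, Irfan and Snaith \cite{BCIS} have since derived that conjecture from the Riemann Hypothesis and a shifted moments conjecture, and raised the smoothness to at least $C^{2r^2-2}$. Formulae for averages of individual trace products are given in \cite{Ben,Irf2}. We know of no earlier estimate for $I_k-J_k$ outside the range $n\le N$ that is uniform in $k$.

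\subsection{The stable range.}
When $N\ge n$, neither $I_k$ nor $J_k$ depends on $N$. By \cite[Section 3.3]{Irf}, their values are
\begin{equation}\label{eq:stable}
J_k(n;\infty)=\frac{k!\,n^{2k-1}}{(2k-1)!},\qquad
I_k(n;\infty)=k!\binom{n+k-1}{2k-1}=\Pi_k(n)J_k(n;\infty),
\end{equation}
where $\Pi_k(n):=\prod_{j=1}^{k-1}(1-j^2/n^2)$. Thus the error in this range is
\[
E_k(n):=J_k(n;\infty)-I_k(n;\infty),\qquad 0\le E_k(n)\le\frac{k^3}{3}\,\frac{k!\,n^{2k-3}}{(2k-1)!}.
\]
We use the stable values to normalise both quantities:
\[
\hat I_k(n;N):=\frac{I_k(n;N)}{I_k(n;\infty)}\quad(n\ge k),\qquad
\hat\delta_k(c):=\frac{J_k(1;1/c)}{J_k(1;\infty)}=\frac{(2k-1)!\,\delta_k(c)}{k!\,c^{2k-1}}.
\]
By \eqref{eq:J}, $\hat\delta_k$ is non-increasing with values in $(0,1]$. By \eqref{eq:char} below, $\hat I_k$ is non-decreasing in $N$ with values in $[0,1]$.

\section{Main results}

We first state the uniform version of Theorem~\ref{thm:irfan}, which is proved in Section~\ref{sec:uniform}. Its proof uses the exact formula of Section~\ref{sec:exact}. The size of the main term for large $k$ is found in Section~\ref{sec:limit}, and Section~\ref{sec:relative} treats the relative error. Implied constants depend only on the parameters indicated.

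\subsection{A uniform asymptotic formula}

\begin{theorem}\label{thm:main}
Let $\eps>0$. For all integers $k,n,N\ge1$, with $c=n/N$,
\begin{equation}\label{eq:main}
I_k(n;N)=\delta_k(c)N^{2k-1}-\bigl(\hat\delta_k(c)+O_\eps(k^{-1/2+\eps})\bigr)E_k(n).
\end{equation}
In particular, with an absolute implied constant,
\begin{equation}\label{eq:main2}
I_k(n;N)=\delta_k(c)N^{2k-1}+O\Bigl(\frac{k^3\,k!}{(2k-1)!}\,n^{2k-3}\Bigr).
\end{equation}
\end{theorem}

Together with \eqref{eq:stable}, this gives
\[
E_k(n)\le\max_{N\ge1}\bigl|I_k(n;N)-\delta_k(n/N)N^{2k-1}\bigr|\le\bigl(1+O_\eps(k^{-1/2+\eps})\bigr)E_k(n).
\]
The largest error is therefore known up to an absolute constant for all $k$ and $n$, and asymptotically as $k\to\infty$. For fixed $k$ and bounded $c$, the error in \eqref{eq:main2} is $O(N^{2k-3})$. The term of order $N^{2k-2}$ in Theorem~\ref{thm:irfan} comes only from rounding $cN$.

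\subsection{Exact polynomial structure}
Write a partition in Frobenius coordinates as $\mu=(\mathbf a\,|\,\mathbf b)$, and let $f^\mu$ be its number of standard tableaux. For a matrix $G=[G_{ij}]_{0\le i,j<k}$, define
\begin{equation}\label{eq:P}
\cP(G):=\frac1{k!}\sum_{\substack{\mu=(\mathbf a|\mathbf b)\vdash k\\ \nu=(\mathbf a|\mathbf b')\vdash k}}f^\mu f^\nu\det[G_{b_i,b'_j}],
\end{equation}
where the sum is over pairs of partitions with the same arms. Define $\beta_j$ and $H$ by
\[
\sum_{j\ge0}\beta_j\omega^j=\Bigl(\frac{1+\omega/\rho}{1+\rho\omega}\Bigr)^N,\qquad H_{ij}=\sum_{l=0}^{\min(i,j)}\beta_{i-l}\beta_{j-l}.
\]
We shall see that $k!\,\cP(1-zH)=\sum_{r=0}^R\sum_{j\in\mathbb Z}\gamma_{r,j}(N)z^r\rho^{2j}$, a finite sum in which each $\gamma_{r,j}$ is a polynomial. Reading binomial coefficients as polynomials in their upper entry, set
\[
Q_{k,r}(m,N):=\sum_j\gamma_{r,j}(N)\binom{m-j+k-1}{2k-1}.
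\]

\begin{theorem}\label{thm:exact}
For all integers $k,n,N\ge1$,
\begin{equation}\label{eq:exact}
I_k(n;N)=\sum_{0\le r\le\min(R,\,n/N)}Q_{k,r}(n-rN,N).
\end{equation}
Each $Q_{k,r}$ has total degree $2k-1$ and satisfies $Q_{k,r}(-m,-N)=-Q_{k,r}(m,N)$. For $r\ge1$ it is divisible by $\prod_{|i|<r^2}(m-i)$.

Moreover, every $r\in\{1,\dots,R\}$ is a breakpoint of $\delta_k$. At $c=r$ the function is $C^{2r^2-2}$, and its derivative of order $2r^2-1$ jumps by $(-1)^rK_{k,r}^2$, where
\[
K_{k,r}:=\frac1{(k-r^2)!}\sum_{\substack{\pi\vdash k-r^2\\ \ell(\pi)\le r}}f^\pi f^{(\pi_1+r,\dots,\pi_r+r)}>0.
\]
\end{theorem}

Hence $N^{1-2k}I_k(n;N)$ has a terminating expansion in powers of $N^{-2}$ when $n/N$ is fixed. The smoothness obtained in \cite{BCIS} is best possible at each of $1,\dots,R$.

\subsection{The transition for large $k$}
For $0\le\kappa\le1$, let
\[
g_\kappa(\theta):=\max_{\beta\in\mathbb R}\,\bigl(1+\sqrt{1-\kappa^2}\cos\beta\bigr)\cos(\theta-\beta).
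\]
This is the support function of a lima\c con, which is a cardioid at $\kappa=0$ and a circle at $\kappa=1$.

\begin{theorem}\label{thm:limit}
Let $k\to\infty$ with $n\ge k$. Suppose that $k/n\to\kappa$ and $N\sqrt k/(2n)\to x\in[0,\infty)$, where $(\kappa,x)\ne(1,1)$. Then
\begin{equation}\label{eq:limacon}
\hat I_k(n;N)\longrightarrow\frac1\pi\operatorname{meas}\{\theta\in[0,\pi]:g_\kappa(\theta)<x\}.
\end{equation}
Furthermore, uniformly for $y>0$,
\begin{equation}\label{eq:cardioid}
\lim_{k\to\infty}\hat\delta_k(y\sqrt k)=
\begin{cases}
1,&y\le\frac14,\\[1mm]
1-\dfrac3\pi\arccos\bigl((4y)^{-1/3}\bigr),&\frac14\le y\le2,\\[2mm]
0,&y\ge2.
\end{cases}
\end{equation}
\end{theorem}

The stable formula for $\delta_k(c)$ is exact only up to $c=1$, but by \eqref{eq:cardioid} it stays asymptotically correct up to $c=\frac14\sqrt k$. When $n=k$, $\hat I_k$ is the distribution function of the length of the longest increasing subsequence of a random permutation \cite{Rai}. In that case \eqref{eq:limacon} is the $2\sqrt k$ law of \cite{LS,VK}.

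\begin{theorem}\label{thm:relative}
Put $c=n/N$ and $\mathcal R:=I_k(n;N)/(\delta_k(c)N^{2k-1})$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all $n,N\ge1$, we have $\mathcal R=1+O_k(n^{-2})$.
\item Let $A,\eps>0$ and $c\le\max\{A,(2-\eps)\sqrt k\}$. Then $\mathcal R=1+O_{A,\eps}(k^3/n^2)$, and
\[
\mathcal R=\exp\bigl(-k^3/(3n^2)\bigr)+o(1)\qquad(n\to\infty),
\]
uniformly in $k$ and $N$. Thus $\mathcal R\to1$ if and only if $k=o(n^{2/3})$.
\item For every $c$, we have $\mathcal R=1+O(k^{12}/\min(n,N)^2)$ when $\min(n,N)\ge k^6$.
\end{enumerate}
\end{theorem}

Some condition on $c$ is needed in (ii); see Remark~\ref{rem:N1}. We do not determine the exact range of $k$ in which $\mathcal R\to1$ when $c\ge2\sqrt k$, and the exponent in (iii) is not claimed to be optimal. The conjecture over the integers is not addressed here.

\section{Generating functions and the exact formula}\label{sec:exact}

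\subsection{Symmetric functions}
We follow the notation of \cite{Mac}. Let $\mathcal A_u$ be the specialisation $p_j\mapsto ju$, and put $A_k(\lambda):=k!\,[u^k]s_\lambda(\mathcal A_u)$. We use the following identities from \cite[Section 3.5]{Irf}:
\begin{gather}
I_k(n;N)=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le N}}A_k(\lambda)^2,\qquad
A_k(\mathbf x\,|\,\mathbf y)=k!\,[u^k]\det\Bigl[\sum_{m\ge1}u^m\theta_m(x_i,y_j)\Bigr],\label{eq:char}\\
\sum_{x,y\ge0}\theta_m(x,y)\,\xi_1^x\xi_2^y=\frac1{m!\,(1-\xi_1)(1+\xi_2)}\Bigl(\frac{\xi_1}{1-\xi_1}+\frac{\xi_2}{1+\xi_2}\Bigr)^{m-1}.\label{eq:hook}
\end{gather}
In keeping with \eqref{eq:char}, we set $I_k(n;0)=0$.

For $s=\sigma+it$ with $\sigma>0$, write
\[
\rho:=e^{-s/2},\qquad C(s):=\frac{\rho^2}{(1-\rho^2)^2}=\frac1{4\sinh^2(s/2)},
\]
and note that
\begin{equation}\label{eq:Cmod}
|C(s)|^{-1}=C(\sigma)^{-1}+4\sin^2(t/2).
\end{equation}
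The Cauchy identity and Schur orthogonality give
\begin{equation}\label{eq:D}
\begin{aligned}
D_N(u,v,s)&:=\int_{U(N)}\exp\Bigl(\sum_{j\ge1}\rho^j\bigl(u\Tr U^j+v\,\overline{\Tr U^j}\bigr)\Bigr)dU\\
&\phantom:=\sum_{\ell(\lambda)\le N}s_\lambda(\mathcal A_u)s_\lambda(\mathcal A_v)e^{-s|\lambda|}.
\end{aligned}
\end{equation}
Hence $\sum_nI_k(n;N)e^{-sn}=k!^2[u^kv^k]D_N$. The sum over all $\lambda$ is $D_\infty=e^{uvC(s)}$.

The same two facts give Szeg\H o's inequality $\int|\exp\sum_j c_j\Tr U^j|^2dU\le\exp\sum_j j|c_j|^2$. With $c_j=\frac12(u\rho^j+\bar v\bar\rho^j)$, its integrand is the modulus of the integrand in \eqref{eq:D}. Therefore, for $N\le\infty$,
\begin{equation}\label{eq:szego}
|D_N(u,v,s)|\le\exp\Bigl(\tfrac14(|u|^2+|v|^2)C(\sigma)+\tfrac12\Re\bigl(uvC(s)\bigr)\Bigr).
\end{equation}

\subsection{A common form for $I_k$ and $J_k$}
The next lemma expresses the transforms of $I_k$ and $J_k$ as values of the same polynomial $\cP$. Put $\zeta:=(1-\omega)/(1+\omega)$ and $\tau:=\tanh(s/4)$, and let
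\begin{equation}\label{eq:B}
B(\omega):=\Bigl(\frac{\rho+\omega}{1+\rho\omega}\Bigr)^N=\Bigl(\frac{1-\tau\zeta}{1+\tau\zeta}\Bigr)^N,\qquad B_0(\omega):=e^{-Ns\zeta/2}.
\end{equation}
Define $G$ by
\begin{equation}\label{eq:G}
\sum_{i,j\ge0}G_{ij}\,\omega_1^i\omega_2^j=\frac{1-B(\omega_1)B(\omega_2)}{1-\omega_1\omega_2},
\end{equation}
and define $G^0$ from $B_0$ in the same way. Equivalently, $G=1-T_BT_B^\T$, where $T_B$ is the lower triangular Toeplitz matrix of Taylor coefficients of $B$.

\begin{lemma}\label{lem:gf}
For $\Re s>0$,
\[
\sum_{n\ge1}I_k(n;N)e^{-sn}=k!\,C(s)^k\,\cP(G),\qquad
\int_0^\infty J_k(n;N)e^{-sn}dn=k!\,s^{-2k}\,\cP(G^0).
\]
\end{lemma}

\begin{proof}
By analytic continuation we may take $s$ real. Define $e_a(x)$ by
\[
\sum_{x\ge0}e_a(x)z^x=\frac{\sqrt{1-\rho^2}}{1-\rho z}\Bigl(\frac{z-\rho}{1-\rho z}\Bigr)^a.
\]
These functions of $z$ are orthonormal on the unit circle, so the $e_a$ are orthonormal in $\ell^2(\mathbb Z_{\ge0})$. Put $\xi_1=\rho z_1$ and $\xi_2=-\rho z_2$ in \eqref{eq:hook}, and use
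\[
\frac{\rho z}{1-\rho z}=C(s)^{1/2}\Bigl(\frac{z-\rho}{1-\rho z}+\rho\Bigr).
\]
The binomial theorem then gives
\[
(-1)^y\rho^{x+y+1}\theta_m(x,y)=C(s)^{m/2}\sum_{a+b=m-1}\frac{(-1)^be_a(x)e_b(y)}{a!\,b!\,(a+b+1)}.
\]
For $(\mathbf a|\mathbf b)\vdash k$, Giambelli's formula gives $f^{(\mathbf a|\mathbf b)}=k!\det[1/(a_i!\,b_j!\,(a_i+b_j+1))]$. Let $\lambda=(\mathbf x|\mathbf y)$ have rank $r$. Two applications of Cauchy--Binet to \eqref{eq:char} yield
\[
(-1)^{|\mathbf y|}\rho^{|\lambda|}A_k(\lambda)=C(s)^{k/2}\sum_{\mu}(-1)^{|\mathbf b|}f^\mu\det[e_{a_i}(x_j)]\det[e_{b_i}(y_j)],
\]
where $\mu=(\mathbf a|\mathbf b)$ runs over the partitions of $k$ of rank $r$. We square this and sum over $\lambda$ with $y_1<N$, using Cauchy--Binet again. The sum over $\mathbf x$ forces the two partitions to have the same arms. Then $|\mathbf b|=|\mathbf b'|$, so the signs cancel. We obtain the first identity with $G_{ij}=\sum_{y<N}e_i(y)e_j(y)$. This agrees with \eqref{eq:G}, on summing a geometric series, because
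\[
\sum_ae_a(y)\omega^a=\frac{\sqrt{1-\rho^2}}{1+\rho\omega}\Bigl(\frac{\rho+\omega}{1+\rho\omega}\Bigr)^y.
\]

For the second identity, let $\mathsf L_a:=(-1)^aL_a$, where $L_a$ is the Laguerre polynomial. The $\mathsf L_a$ are orthonormal in $L^2(\mathbb R_{>0},e^{-x}dx)$. The Laplace transform of $\mathsf L_a(sx)$ is $\xi^{-1}(s/\xi-1)^a$, and the double Laplace transform of $\Theta_m$ is $(1/\xi_1-1/\xi_2)^{m-1}/(m!\,\xi_1\xi_2)$. Hence
\[
\Theta_m(x,y)=s^{1-m}\sum_{a+b=m-1}\frac{(-1)^b\mathsf L_a(sx)\mathsf L_b(sy)}{a!\,b!\,(a+b+1)}.
\]
As before, and now for every complex $s\ne0$,
\begin{equation}\label{eq:PhiLag}
\Phi_{k,r}(\mathbf x,\mathbf y)=s^{r-k}\sum_\mu(-1)^{|\mathbf b|}f^\mu\det[\mathsf L_{a_i}(sx_j)]\det[\mathsf L_{b_i}(sy_j)].
\end{equation}
Inserting this in \eqref{eq:J} and applying Andr\'eief's identity proves the claim with
\begin{equation}\label{eq:G0}
G^0_{ij}=s\int_0^N\mathsf L_i(sy)\mathsf L_j(sy)e^{-sy}dy.
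\end{equation}
This has the stated generating function, since $\sum_a\mathsf L_a(x)e^{-x/2}\omega^a=e^{-x\zeta/2}/(1+\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We have $G=1-\rho^{2N}H$ and $H=TT^\T$, where $T=[\beta_{i-j}]$. Put $X=N(\rho^{-1}-\rho)$ and $Y=\rho^{-1}+\rho$. We have
\[
\sum_j\beta_j\omega^j=\exp\Bigl(X\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\,\frac{\rho^{-j}-\rho^j}{\rho^{-1}-\rho}\,\omega^j\Bigr),
\]
and the last quotient is a polynomial in $Y$ of degree and parity $j-1$. So $\beta_j$ is a polynomial in $(X,Y)$ of total degree and parity $j$, in which $X^j$ has coefficient $1/j!$.

Write $k!\,\cP(1-zH)=\sum_{r=0}^Rz^rP_r(X,Y)$, so that $P_0=k!$, and let $r\ge1$. The coefficient of $z^r$ in a determinant from \eqref{eq:P} is a signed sum of minors $\det H_{\mathbf i,\mathbf i'}$. Here $\mathbf i\subset\mathbf b$ and $\mathbf i'\subset\mathbf b'$ have $r$ elements and equal complements, so $|\mathbf i|=|\mathbf i'|$. By Cauchy--Binet,
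\[
\det H_{\mathbf i,\mathbf i'}=\sum_{l_1>\cdots>l_r\ge0}\det T_{\mathbf i,\mathbf l}\det T_{\mathbf i',\mathbf l}.
\]
Each summand is even in $(X,Y)$, of degree at most $2(|\mathbf i|-|\mathbf l|)$. We have $|\mathbf l|\ge\binom r2$. As $\mu$ has rank at least $r$, we also have $|\mathbf i|\le|\mathbf b|\le k-r-\binom r2$. Thus $P_r$ is even and has degree at most $2(k-r^2)$. In particular $\gamma_{r,j}=0$ for $|j|>k-r^2$.

This degree can be attained only when $\mathbf a=\mathbf l=(r-1,\dots,0)$, $\mathbf i=\mathbf b$ and $\mathbf i'=\mathbf b'$. The conjugate of $\mu$ is then $(\pi_1+r,\dots,\pi_r+r)$ with $\pi\vdash k-r^2$. The coefficient of $X^{k-r^2}$ in $\det T_{\mathbf b,\mathbf l}$ is $\det[1/(\pi_i-i+j)!]=f^\pi/(k-r^2)!$. Therefore
\begin{equation}\label{eq:top}
[X^{2(k-r^2)}]P_r=(-1)^rK_{k,r}^2.
\end{equation}

The coefficient of $\rho^{2m}$ in $\rho^{2j}C(s)^k$ equals the polynomial $\binom{m-j+k-1}{2k-1}$ when $m-j>-k$, and is zero when $m-j<k$. For $r\ge1$, the coefficient of $\rho^{2m}$ in $C(s)^kP_r$ is therefore $Q_{k,r}(m,N)$ when $m>-r^2$, and zero when $m<r^2$. With Lemma~\ref{lem:gf}, this proves \eqref{eq:exact} and the divisibility. The formula also holds for $N=0$.

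Since $\operatorname{Res}_{s=0}e^{ms}C(s)^l=\binom{m+l-1}{2l-1}$ for $l\ge1$, we may write
\[
Q_{k,r}(m,N)=\operatorname*{Res}_{s=0}\frac{e^{ms}P_r\bigl(2N\sinh(s/2),2\cosh(s/2)\bigr)}{(2\sinh(s/2))^{2k}}.
\]
Each factor of $m$ or $N$ is accompanied by a factor of $s$, so the total degree is at most $2k-1$. Replacing $(m,N,s)$ by $(-m,-N,-s)$ shows that $Q_{k,r}$ is odd. For $r\ge1$, \eqref{eq:top} shows that its leading term in $N$ is
\[
(-1)^rK_{k,r}^2\binom{m+r^2-1}{2r^2-1}N^{2(k-r^2)}.
\]
By Theorem~\ref{thm:irfan}, $\delta_k(c)$ is obtained from \eqref{eq:exact} by keeping the terms of degree $2k-1$ and setting $(n,N)=(c,1)$. The polynomial that enters at $c=r$ is thus
\[
(-1)^rK_{k,r}^2\frac{(c-r)^{2r^2-1}}{(2r^2-1)!}+O_k\bigl((c-r)^{2r^2}\bigr)\qquad(c\to r).\qedhere
\]
\end{proof}

\subsection{Polynomial interpolation}
We call $[0,1/R]$ and the intervals $[1/(r+1),1/r]$, $1\le r<R$, the \emph{chambers}. Each has length at least $1/k$. By Theorem~\ref{thm:exact},
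\begin{equation}\label{eq:Psi}
I_k(n;N)=J_k(n;\infty)\,\Psi_k(N/n,1/n)\qquad(0\le N\le n).
\end{equation}
For $x$ in a given chamber, $\Psi_k(x,h)$ is a polynomial of degree less than $2k$ in each variable and is even in $h$. Also $\Psi_k(x,0)=\hat\delta_k(1/x)$ and $\Psi_k(0,h)=0$.

We use two classical inequalities of the Markov brothers \cite{BE}. If a real polynomial $p$ of degree at most $D$ satisfies $|p|\le1$ on $[-1,1]$, then $|p'|\le D^2$ there, and $|p^{(j)}(0)|\le D^j$. The first has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\deg p<2k$. If $|p|\le M$ on a subset of an interval $\mathcal I$ that comes within $|\mathcal I|/(16k^2)$ of every point of $\mathcal I$, then $|p|\le2M$ on $\mathcal I$.
\end{itemize}

\begin{lemma}\label{lem:interp}
Let $p(x,h)=\sum_jp_j(x)h^{2j}$ be a real polynomial of degree less than $2k$ in each variable. Let $\mathcal I\subset[0,1]$ be a closed interval and let $m_0\ge16k^2/|\mathcal I|$ be an integer. Suppose that $|p(x,1/m)|\le M$ for all integers $m\ge m_0$ and all $x\in\mathcal I\cap m^{-1}\mathbb Z$. Then
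\[
|p_j(x)|\le4M\frac{(2km_0)^{2j}}{(2j)!}\qquad(x\in\mathcal I).
\]
\end{lemma}

\begin{proof}
By $(*)$ in the variable $x$, we have $|p(x,1/m)|\le2M$ on $\mathcal I$. The points $1/m$ come within $m_0^{-2}$ of every point of $[0,1/m_0]$. By $(*)$ in the variable $h$ and evenness, $|p|\le4M$ on $\mathcal I\times[-1/m_0,1/m_0]$. The second Markov inequality gives the result.
\end{proof}

\subsubsection{Related literature}
The factors $\rho^{2rN}$ above correspond to the $r$-swap terms in the formula of Conrey and Snaith \cite{CS} for averages of logarithmic derivatives. The zero- and one-swap contributions to general trace averages are computed in \cite{Ben}, and further work on finite-$N$ swap terms is announced in \cite{BCIS}. Controlling a $1/N$ expansion by Markov inequalities is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}. The use of evenness in that method appears in \cite{CGV}.

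\section{Uniform asymptotics for $I_k(n;N)$}\label{sec:uniform}

We compare the two transforms in Lemma~\ref{lem:gf} near the saddle point when $n$ is at most a power of $k$. Larger $n$ are then reached by interpolation. In this section $0<\eps<1/100$ is fixed, and implied constants may depend on $\eps$. A quantity is \emph{negligible} if it is $O_A(k^{-A})$ for every $A$.

\begin{proposition}\label{prop:compare}
For each sufficiently large $k$ there is a function $F_k$ such that
\[
\hat I_k(n;N)=F_k(n/N)+O(k^{5/2+10\eps}n^{-2})
\]
whenever $k^{5/4+5\eps}\le n\le k^{12}$ and $N\ge1$.
\end{proposition}

Until this is proved, we assume its hypotheses and put
\begin{equation}\label{eq:params}
\sigma=\frac{2k}n,\qquad S=N\sigma,\qquad\eta=12\sqrt{\frac{\log k}k},\qquad r_0=1-3\eta,\qquad d=\Bigl\lfloor\frac{\eps\log k}{13\eta}\Bigr\rfloor.
\end{equation}
Thus $\sigma\le2k^{-1/4}$, $d\asymp\sqrt{k\log k}$ and $r_0^{-4d}\le k^\eps$. We write $M_d$ for the upper left $d\times d$ block of a matrix $M$, and $\|M\|_1$ for its trace norm. In the next two subsections, $s=\sigma+it$ with $|t|\le\eta\sigma$.

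\subsection{Estimates for the matrices $G$ and $G^0$}
For $|\omega|\le r_0$,
\[
\Re\zeta=\frac{1-|\omega|^2}{2(1+|\omega|^2)}(1+|\zeta|^2)\ge\tfrac32\eta(1+|\zeta|^2).
\]
Hence $\Re(z\zeta)\ge\eta(1+|\zeta|^2)\Re z$ whenever $|\Im z|\le\eta\Re z$. This applies to $z=s$. It also applies to $z=\tau$, because $\Im\tau/\Re\tau=\sin(t/2)/\sinh(\sigma/2)$. Now
\begin{equation}\label{eq:Bmod}
|B|^2=\Bigl(1-\frac{4\Re(\tau\zeta)}{|1+\tau\zeta|^2}\Bigr)^N,
\end{equation}
and $\tau\sim\sigma/4$. Put $Z=k^{2\eps}$, so that $|\tau|Z=o(1)$. Treating $|\tau\zeta|\le1$ and $|\tau\zeta|>1$ separately, we obtain
\begin{equation}\label{eq:Bdecay}
|B(\omega)|,\ |B_0(\omega)|\le\exp\bigl(-\tfrac1{10}S\eta\min(1+|\zeta|^2,Z^2)\bigr)\qquad(|\omega|\le r_0).
\end{equation}

\begin{lemma}\label{lem:trace}
If $S\ge k^{1/2-2\eps}$, then $\|(G-G^0)_d\|_1\ll r_0^{-2d}k^{5/2+8\eps}n^{-2}$. If $S<k^{1/2-2\eps}$ and $s=\sigma$, then $\Tr G_d\ll k^{(1-\eps)/2}$.
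\end{lemma}

\begin{proof}
We recover the entries of $G-G^0$ by Cauchy's formula on $|\omega_1|=|\omega_2|=r_0$. In the first case $S\eta Z^2\ge k^{2\eps}$. By \eqref{eq:Bdecay}, the part of the torus where $\max(|\zeta_1|,|\zeta_2|)>Z$ contributes a negligible amount to each entry of the block, and hence to its trace norm.

For $|\zeta|\le Z$ we have $B=B_0e^{g(\zeta)}$, where
\[
g(\zeta)=\tfrac12Ns\zeta-2N\operatorname{artanh}(\tau\zeta)=\sum_{m\text{ odd}}g_m\zeta^m,\qquad\sum_mm|g_m|Z^{m-1}\ll S\sigma^2Z^2.
\]
For $0\le x\le1$ put $B_x=B_0e^{xg}$. Then $|B_x|=|B_0|^{1-x}|B|^x\le e^{-S\eta/10}$. On the remaining part of the torus, the generating function of $G-G^0$ is
\[
-\frac{(1+\zeta_1)(1+\zeta_2)}2\sum_{m\text{ odd}}g_m\frac{\zeta_1^m+\zeta_2^m}{\zeta_1+\zeta_2}\int_0^1B_x(\omega_1)B_x(\omega_2)\,dx.
\]
As $m$ is odd, each quotient in the sum consists of $m$ monomials $\pm\zeta_1^i\zeta_2^{m-1-i}$. A product $f_1(\omega_1)f_2(\omega_2)$ of bounded measurable functions contributes a matrix of rank at most one to the block. By Bessel's inequality, its trace norm is at most $r_0^{-2d}\sup|f_1|\sup|f_2|$. The total is therefore
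\[
\ll r_0^{-2d}Z^4\sigma^2Se^{-S\eta/10}\ll r_0^{-2d}Z^4\sigma^2/\eta,
\]
which proves the first bound.

Now let $s=\sigma$. The diagonal entries of $G$ are non-negative, so averaging \eqref{eq:G} over $\omega_1=\bar\omega_2=-r_0e^{i\theta}$ gives
\[
\Tr G_d\le\frac{r_0^{-2d}}{2\pi}\int_{-\pi}^\pi\frac{1-|B(-r_0e^{i\theta})|^2}{1-r_0^2}\,d\theta.
\]
By \eqref{eq:Bmod}, $1-|B|^2\le\min(1,S\Re\zeta)\ll\min(1,S\eta/\theta^2)$. Hence $\Tr G_d\ll k^{\eps/2}\sqrt{S/\eta}$, which gives the second bound.
\end{proof}

\subsection{Exterior powers}
Let $v_0,\dots,v_{k-1}$ be the standard basis of $\mathbb C^k$, and write $v_{\mathbf a}=v_{a_1}\wedge\cdots\wedge v_{a_r}$. On $\bigoplus_{r=1}^R\wedge^r\mathbb C^k\otimes\wedge^r\mathbb C^k$, define
\[
\Gamma(X,Y):=\bigoplus_r\wedge^rX\otimes\wedge^rY,\qquad
\phi:=\frac1{\sqrt{k!}}\sum_{\mu=(\mathbf a|\mathbf b)\vdash k}(-1)^{|\mathbf b|}f^\mu\,v_{\mathbf a}\otimes v_{\mathbf b}.
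\]
Then $\phi$ is a unit vector and $\cP(G)=\phi^\T\Gamma(1,G)\phi$. If $\|X\|,\|Y\|\le1$, we have
\begin{equation}\label{eq:perturb}
\|\Gamma(X,Y+E)-\Gamma(X,Y)\|\le e^{\|E\|_1}-1.
\end{equation}
To see this, let $\epsilon_v$ be exterior multiplication by a unit vector $v$, so that $\|\epsilon_v\|\le1$. For any matrix $M$,
\[
\wedge^r(M+x\,vw^*)=\wedge^rM+x\,\epsilon_v(\wedge^{r-1}M)\epsilon_w^*.
\]
Add the terms of the singular value decomposition of $E$ one at a time. If the singular values are $x_j$, this gives $\|\wedge^r(Y+E)-\wedge^rY\|\le\prod_j(1+x_j)-1$, and \eqref{eq:perturb} follows.

Split $\phi=\phi'+\phi''$, where $\phi'$ contains the terms with $\mu_1,\ell(\mu)\le d$. A random permutation of $k$ letters has on average $\binom kd/d!$ increasing subsequences of length $d$. By the Robinson--Schensted correspondence,
\[
\|\phi''\|^2\le2(e^2k/d^2)^d=\exp\bigl(-(1+o(1))\,d\log\log k\bigr).
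\]
Since $4^Rr_0^{-2k}=e^{O(d)}$, it follows that
\begin{equation}\label{eq:negl}
4^Rr_0^{-2k}\|\phi''\|\text{ is negligible.}
\end{equation}

Let $\Delta=\operatorname{diag}(r_0^j)_{0\le j<k}$. The matrix $\Delta T_B\Delta^{-1}$ is the Toeplitz matrix of $B(r_0\omega)$, which is a contraction by \eqref{eq:Bdecay}. Hence $\|\Delta G\Delta\|\le2$. On the span of the vectors $v_{\mathbf a}\otimes v_{\mathbf b}$ with $(\mathbf a|\mathbf b)\vdash k$, the bilinear form of $\Gamma(1,G)$ therefore has norm at most $2^Rr_0^{-2k}$. The same holds for $G^0$. By \eqref{eq:negl},
\begin{equation}\label{eq:trunc}
\cP(M)-\phi'^{\,\T}\Gamma(1,M)\phi'\text{ is negligible for }M=G\text{ and }M=G^0.
\end{equation}

\begin{lemma}\label{lem:P}
Put $\alpha=s/\sigma$. Then $|\cP(G^0)|\le|\alpha|^{2k}$. If $S\ge k^{1/2-2\eps}$, then
\[
\cP(G)-\cP(G^0)\ll|\alpha|^{2k}k^{5/2+9\eps}n^{-2}.
\]
If $S<k^{1/2-2\eps}$ and $s=\sigma$, then $\cP(G)$ is negligible.
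\end{lemma}

\begin{proof}
Let $W$ be the matrix of $p(x)\mapsto\alpha^{1/2}p(\alpha x)$ in the basis $\mathsf L_0,\dots,\mathsf L_{k-1}$. Taking Laplace transforms shows that it is upper triangular, with
\[
W_{ji}=\alpha^{1/2}\binom ij\alpha^j(\alpha-1)^{i-j}.
\]
Its inverse is obtained by replacing $\alpha$ with $1/\alpha$. We have $r_0(|\alpha^{\pm1}|+|\alpha^{\pm1}-1|)\le1$. By the binomial series, every absolute row and column sum of $W^{\pm1}\Delta$ is at most $2$. Thus $\|W^{\pm1}\Delta\|\le2$. Comparing \eqref{eq:PhiLag} at $s$ and at $\sigma$ gives
\[
\Gamma(W,W)\phi=\alpha^k\phi.
\]

Define
\[
X_{ij}=\int_0^\infty\mathsf L_i(x)\mathsf L_j(x)e^{-\alpha x}dx,\qquad Y_{ij}=\int_0^S\mathsf L_i(x)\mathsf L_j(x)e^{-\alpha x}dx.
\]
Both matrices are contractions, because $\Re\alpha=1$. Orthonormality, after rotating the contour, gives $W^\T XW=1$. Equation \eqref{eq:G0} gives $W^\T YW=G^0$. Hence $\cP(G^0)=\alpha^{2k}\phi^\T\Gamma(X,Y)\phi$, which proves the first claim.

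For the second, put $\psi=\Gamma(W,W)\phi'=\alpha^k\phi-\Gamma(W,W)\phi''$. By \eqref{eq:negl}, $\|\psi\|\le2|\alpha|^k$. With $E=(W^{-1})^\T(G-G^0)W^{-1}$, we have
\[
\phi'^{\,\T}\bigl(\Gamma(1,G)-\Gamma(1,G^0)\bigr)\phi'=\psi^\T\bigl(\Gamma(X,Y+E)-\Gamma(X,Y)\bigr)\psi.
\]
As $W$ is upper triangular, $\psi$ involves only $v_0,\dots,v_{d-1}$. We may therefore replace each matrix on the right by its $d\times d$ block. Triangularity and Lemma~\ref{lem:trace} also give
\[
\|E_d\|_1\le4r_0^{-2d}\|(G-G^0)_d\|_1\ll k^{5/2+9\eps}n^{-2}=o(1).
\]
The claim follows from \eqref{eq:perturb} and \eqref{eq:trunc}, since $|\alpha|\ge1$.

Finally, let $s=\sigma$ and $S<k^{1/2-2\eps}$. Each partition occurring in $\phi'$ has rank $r\ge k/(2d)\gg\sqrt{k/\log k}$. The Gram matrix $G_d$ is positive semidefinite. The inequality of arithmetic and geometric means and Lemma~\ref{lem:trace} give $\|\wedge^rG_d\|\le(\Tr G_d/r)^r\le2^{-r}$. This is negligible, and \eqref{eq:trunc} completes the proof.
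\end{proof}

\subsection{Inversion and interpolation}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Set
\[
w(s)=\frac{k!\,e^{ns}C(s)^k}{I_k(n;\infty)},\qquad w_0(s)=\frac{k!\,e^{ns}s^{-2k}}{J_k(n;\infty)}.
\]
By Stirling's formula, $|w_0(s)|\,|s/\sigma|^{2k}=w_0(\sigma)\ll n/\sqrt k$. For $|t|\le\eta\sigma$,
\begin{equation}\label{eq:w}
\log\frac{w(s)}{w_0(s)}=-\frac{ks^2}{12}+\frac{k^3}{3n^2}+O\Bigl(\frac{k^2}{n^2}+\frac{k^5}{n^4}\Bigr)\ll\frac{k^{5/2+\eps}}{n^2}=o(1),
\end{equation}
since $s^2=4k^2n^{-2}(1+O(\eta))$.

Note that $S=2kN/n$ depends only on $k$ and $n/N$. If $S<k^{1/2-2\eps}$, take $F_k=0$. By Lemma~\ref{lem:gf} and positivity, $\hat I_k(n;N)\le w(\sigma)\cP(G)$ at $s=\sigma$. This is negligible by Lemma~\ref{lem:P}.

Otherwise we start from
\[
\hat I_k(n;N)=\frac1{2\pi}\int_{-\pi}^\pi w(s)\cP(G)\,dt.
\]
Let $C_1=\frac12(C(\sigma)+|C(s)|)$. Apply Cauchy's estimate to \eqref{eq:szego} on $|u|^2=|v|^2=k/C_1$. This gives
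\[
|k!\,C(s)^k\cP(G)|\le k!^2(eC_1/k)^k\ll\sqrt k\,k!\,C_1^k.
\]
For $\eta\sigma\le|t|\le\pi$, \eqref{eq:Cmod} gives $C_1\le(1-\eta^2/4)C(\sigma)$. This range therefore contributes $\ll\sqrt k\,w(\sigma)k^{-36}\ll nk^{-36}\le n^{-2}$.

On the remaining range we use \eqref{eq:w} and Lemma~\ref{lem:P}. As $\eta\sigma w_0(\sigma)\ll\sqrt{\log k}$, we obtain
\[
\hat I_k(n;N)=\frac1{2\pi}\int_{-\eta\sigma}^{\eta\sigma}w_0(s)\cP(G^0)\,dt+O(k^{5/2+10\eps}n^{-2}).
\]
The matrix $G^0$ depends only on $Ns$. Substituting $t=\sigma t'$ shows that the main term depends only on $k$ and $n/N$, and we take it to be $F_k(n/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that, for all $n\ge k$ and $N\ge1$,
\begin{equation}\label{eq:normalised}
\hat I_k(n;N)-\hat\delta_k(n/N)\ll k^{5/2+10\eps}n^{-2}.
\end{equation}
This is trivial if $N\ge n$ or $n\le k^{5/4+5\eps}$. For bounded $k$ it follows from \eqref{eq:Psi} and \eqref{eq:stable}. In the remaining cases, consider on each chamber the polynomial
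\[
p(x,h)=\Psi_k(x,h)-\Psi_k(x,0)\prod_{j=1}^{k-1}(1-j^2h^2).
\]
It satisfies $p(x,0)=0$ and $p(N/n,1/n)=\Pi_k(n)\bigl(\hat I_k(n;N)-\hat\delta_k(n/N)\bigr)$, and it vanishes at the point $x=0$ of the first chamber. Lemma~\ref{lem:interp}, with $M=1$ and $m_0=16k^3$, gives
\begin{equation}\label{eq:ptaylor}
p(x,h)=p_1(x)h^2+O(k^{16}h^4)\ll k^8h^2\qquad(|h|\le k^{-4}).
\end{equation}
We also note that $\Pi_k(m)\ge\frac12$ for $m\ge k^4$.

Suppose that $n\le k^8$. We apply Proposition~\ref{prop:compare} to $(n,N)$ and to $(k^4n,k^4N)$, for which the value of $F_k$ is the same. By \eqref{eq:ptaylor}, $\hat I_k(k^4n;k^4N)=\hat\delta_k(n/N)+O(n^{-2})$. This proves \eqref{eq:normalised} in this range.

The case $n=k^8$ and \eqref{eq:ptaylor} now give $p_1(x)\ll k^{5/2+10\eps}$ at the points of $k^{-8}\mathbb Z$ in each chamber. By $(*)$, the bound holds on the whole chamber. Inserting it in \eqref{eq:ptaylor} proves \eqref{eq:normalised} for $n\ge k^8$.

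For $n\ge k\ge2$ we have
\[
J_k(n;N)-I_k(n;N)=\hat\delta_k(c)E_k(n)+I_k(n;\infty)\bigl(\hat\delta_k(c)-\hat I_k(n;N)\bigr).
\]
Moreover $E_k(n)/I_k(n;\infty)=\Pi_k(n)^{-1}-1\ge\sum_{j<k}j^2/n^2\gg k^3/n^2$. Thus \eqref{eq:normalised} gives \eqref{eq:main}, after renaming $\eps$. If $n<k$, then $I_k(n;N)=0$ and $E_k(n)=J_k(n;\infty)$. If $k=1$, then $I_1=J_1=\min(n,N)$. In both cases \eqref{eq:main} holds with no $O$-term.
\end{proof}

\section{The large-$k$ limit}\label{sec:limit}

We express $\hat I_k$ asymptotically as an average, over an angle $\theta$, of probabilities under Schur measures. Under each of these measures, the length of the partition obeys a law of large numbers.

Assume the hypotheses of Theorem~\ref{thm:limit}, and suppose for now that $n\le k^2$. In this section we choose $\sigma$, and real $\rho$, by
\[
e^{-\sigma}=\rho^2=\frac{n-k+1}{n+k}.
\]
We also put
\[
h=1-\rho\asymp\frac kn,\qquad L=\frac{2n}{\sqrt k},\qquad u=-e^{i\theta}\sqrt{\frac k{C(\sigma)}},\qquad P_\theta=e^{-k}D_N(u,\bar u,\sigma).
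\]
Then $Lh\asymp\sqrt k$ and $N/L\to x$. By \eqref{eq:D}, $P_\theta$ is the probability that $\ell(\lambda)\le N$ under the measure $e^{-k-\sigma|\lambda|}|s_\lambda(\mathcal A_u)|^2$.

We use the following case of the Borodin--Okounkov--Geronimo--Case formula \cite{BO,GC}. Let $f$ be holomorphic near the closed unit disc with $f(0)=0$, and let $b_m$ be the Fourier coefficients of $e^{-2i\Im f}$ on the circle. Then
\begin{equation}\label{eq:BO}
\int_{U(N)}|e^{\Tr f(U)}|^2dU=e^{\sum_jj|f_j|^2}\det(1-KK^*),\qquad K=[b_{N+i+j+1}]_{i,j\ge0},
\end{equation}
where the $f_j$ are the Taylor coefficients of $f$. The Hankel operator $K$ is a contraction, since its symbol has modulus one.

\begin{lemma}\label{lem:lln}
Fix $\theta$. Then $P_\theta\to1$ if $g_\kappa(\theta)<x$, and $P_\theta\to0$ if $g_\kappa(\theta)>x$.
\end{lemma}

\begin{proof}
Take $f(z)=u\rho z/(1-\rho z)$ and $\chi(\alpha)=-2\Im f(e^{i\alpha})$. By \eqref{eq:BO},
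\begin{equation}\label{eq:sandwich}
1-\mathcal T\le P_\theta\le e^{-\mathcal T},\qquad\mathcal T:=\Tr KK^*=\sum_{m>N}(m-N)|b_m|^2.
\end{equation}
We have $|u|\rho=\sqrt k(1-\rho^2)$. The function $\chi$ extends holomorphically to $|\Im\alpha|\le h/4$, and for $j\ge1$ and $|\Re\alpha|\le\pi$ it satisfies
\begin{equation}\label{eq:chi}
\chi^{(j)}(\alpha)\ll_j\sqrt k\,h^{-j}(1+|\Re\alpha|/h)^{-2}.
\end{equation}
For real $\alpha$, the substitution $e^{i\alpha}=(e^{i\beta}+\rho)/(1+\rho e^{i\beta})$ gives
\[
\chi'(\alpha)=\frac{2\sqrt k}{1-\rho^2}(1+\rho^2+2\rho\cos\beta)\cos(\theta+\beta).
\]
Since $(1+\rho^2)/(1-\rho^2)=(2n+1)/(2k-1)$, it follows that $\max\chi'/L\to g_\kappa(\theta)$.

Suppose that $g_\kappa(\theta)<x$. Move the contour in $b_m=\frac1{2\pi}\int e^{i\chi(\alpha)-im\alpha}d\alpha$ to $\Im\alpha=-yh$, where $0<y<1/4$. By \eqref{eq:chi},
\[
|b_m|\le\exp\bigl(-yh(m-\max\chi')+O(y^2\sqrt k)\bigr).
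\]
We have $h(N-\max\chi')\gg\sqrt k$. For a small fixed $y$, we obtain $\mathcal T\ll h^{-2}e^{-c_0\sqrt k}$ with some $c_0>0$. This tends to zero because $n\le k^2$.

Suppose that $g_\kappa(\theta)>x$. Let $\nu$ be the measure with mass $h^{-1}(m/L)^2|b_m|^2$ at $m/L$, for each $m\in\mathbb Z$. Let $\nu'$ be the image of the measure $(2\pi h)^{-1}(\chi'/L)^2d\alpha$ on $[-\pi,\pi]$ under $\chi'/L$. The $j$th moment of $\nu$ is
\[
\frac1{2\pi h}\int_{-\pi}^\pi e^{-i\chi}\Bigl(\frac1{iL}\frac d{d\alpha}\Bigr)^{j+2}e^{i\chi}\,d\alpha.
\]
The term $(\chi'/L)^{j+2}$ gives the $j$th moment of $\nu'$. Every other term is a product of at most $j+1$ derivatives of $\chi$ of total order $j+2$, and contributes $O_j(k^{-1/2})$ by \eqref{eq:chi}.

The measures $\nu'$ have bounded mass and are eventually supported in $[-3,3]$. Every subsequence therefore has a further subsequence along which $\nu'$ converges weakly. By the method of moments, $\nu$ has the same limit. Choose $x<x'<x''<g_\kappa(\theta)$. As $\chi''/L\ll1/h$, we have $\chi'/L\ge x''$ on an arc of length $\gg h$. The limit measure thus gives positive mass to $[x'',3]$, and $\nu((x',4))\gg1$ along the subsequence. Hence
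\[
\mathcal T\ge\tfrac1{16}(x'L-N)\,h\,\nu((x',4))\gg\sqrt k
\]
along it. So $\mathcal T\to\infty$, and \eqref{eq:sandwich} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For $\kappa<1$, the even function $g_\kappa$ is strictly decreasing on $[0,\pi]$. Indeed, the maximum defining it is positive and is attained at some $\beta\in[0,\theta]$. Decreasing $\theta$ allows us to decrease $\beta$ or $\theta-\beta$ without increasing the other, which increases the product. Also $g_1=1$. Hence $g_\kappa(\theta)\ne x$ for almost every $\theta$. Let $\Omega=\{\theta\in[-\pi,\pi]:g_\kappa(\theta)<x\}$.

First let $n\le k^2$, so that $P_\theta\to\mathbf 1_\Omega(\theta)$ almost everywhere by Lemma~\ref{lem:lln}. The numbers $\pi_m=I_k(m;\infty)e^{-\sigma m}/(k!\,C(\sigma)^k)$ form a probability distribution of variance $2V$, where $V=kC(\sigma)\ge\frac12$. Since $\pi_{m+1}/\pi_m=\rho^2(m+k)/(m-k+1)$, its largest value is $\pi_n$. Chebyshev's inequality gives $\pi_n\gg V^{-1/2}$.

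With $v=\bar ue^{i\varphi}$, Cauchy's formula gives
\[
\hat I_k(n;N)=\frac{k!}{(2\pi)^3k^k\pi_n}\int_{[-\pi,\pi]^3}D_N(u,v,\sigma+it)\,e^{-ik\varphi+int}\,d\theta\,d\varphi\,dt.
\]
For $N=\infty$ the left side is $1$ and the integrand does not depend on $\theta$. Therefore
\begin{equation}\label{eq:mix}
\hat I_k(n;N)-\frac{|\Omega|}{2\pi}\ll\sqrt{kV}\int_{[-\pi,\pi]^3}e^{-k}\bigl|D_N-\mathbf 1_\Omega(\theta)D_\infty\bigr|\,d\theta\,d\varphi\,dt.
\end{equation}
We bound the integrand in two ways. Cauchy--Schwarz in the sum over $\lambda$ in \eqref{eq:D} shows that it is at most $|P_\theta-\mathbf 1_\Omega(\theta)|^{1/2}$. Next let $\psi\in[-\pi,\pi]$ be the argument of $e^{i\varphi}C(s)$. By \eqref{eq:szego} and \eqref{eq:Cmod}, the integrand is at most
\[
2\exp\Bigl(-\frac k2\Bigl(1-\frac{|C(s)|}{C(\sigma)}\cos\psi\Bigr)\Bigr)\le2\exp\bigl(-c_1k\psi^2-c_1\min(k,Vt^2)\bigr),
\]
with $c_1>0$ absolute. The region $Vt^2>k$ contributes $O(\sqrt{kV}e^{-c_1k})=o(1)$ to \eqref{eq:mix}. On the rest, dominated convergence applies in the variables $(\theta,\sqrt k\,\psi,\sqrt V\,t)$. This proves \eqref{eq:limacon} for $n\le k^2$.

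Since $\log\cos$ is concave, for $0\le\theta\le\pi$ we have
\[
g_0(\theta)=\max_\beta2\cos^2(\beta/2)\cos(\theta-\beta)=2\cos^3(\theta/3).
\]
With $\kappa=0$ and $x=1/(2y)$, the right side of \eqref{eq:limacon} is therefore that of \eqref{eq:cardioid}. By \eqref{eq:normalised}, $\hat I_k(n;N)-\hat\delta_k(n/N)\to0$ uniformly for $n\ge k^2$. Taking $n=k^2$ proves \eqref{eq:cardioid} along any sequence $c=k^2/N$ with $c/\sqrt k\to y$. Each $\hat\delta_k$ is monotone with values in $[0,1]$, and the limit is continuous and runs from $1$ to $0$. Hence \eqref{eq:cardioid} holds uniformly in $y$. This in turn gives \eqref{eq:limacon} for $n>k^2$.
\end{proof}

\subsubsection{Related literature}
Schur measures, and their description by exterior powers, are due to Okounkov \cite{Ok1}. For a fixed specialisation under rescaling, it is well known that the edge of the limit shape lies at the maximum of the derivative of the phase \cite{Ok2,BBW}. In Lemma~\ref{lem:lln} the pole of the symbol may approach the unit circle, so we have included a proof.

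\section{The relative error}\label{sec:relative}

When $c\ge2\sqrt k$ the main term is small compared with its stable value, and a further bound is needed.

\begin{lemma}\label{lem:crude}
If $k$ is sufficiently large and $n\ge N\ge k^5$, then $I_k(n;N)\ll J_k(n;N)$.
\end{lemma}

\begin{proof}
Fix $r\le R$. Write $\Phi=\Phi_{k,r}$ and $\mathbf z=(\mathbf x,\mathbf y)\in\mathbb R^{2r}$, and let $\mathbf e_i$ be the coordinate vectors. Put $M_i=n$ for $i\le r$ and $M_i=N$ for $i>r$. Let
\[
\Sigma=\{\mathbf z:|\mathbf z|=n,\ 0\le z_i\le M_i\},
\]
with the measure $dz_2\cdots dz_{2r}$. Let $\Sigma'\supset\Sigma$ be its dilate by the factor $1+r/n$ about $n\mathbf e_1$. Norms on these sets are $L^2$ norms.

We use Markov's inequality in $L^2[0,1]$, namely $\|g'\|\ll k^2\|g\|$ for $\deg g<k$ \cite{HST}. Let $f$ be homogeneous of degree at most $k-r$, and let $\mathbf p\in\Sigma'$. Polar coordinates about $\mathbf p$ carry the weight $t^{2r-2}$. For each boundary point $\mathbf p+\mathbf w$ of $\Sigma'$, apply the inequality to $g(t)=t^{r-1}f(\mathbf p+t\mathbf w)$. This gives $\|(\mathbf z-\mathbf p)\cdot\nabla f\|_{\Sigma'}\ll k^2\|f\|_{\Sigma'}$. By Euler's identity, the same bound holds for $\mathbf p\cdot\nabla f$. The choices $\mathbf p=n\mathbf e_i$ for $i\le r$, and $\mathbf p=(n-N)\mathbf e_1+N\mathbf e_i$ for $i>r$, yield
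\begin{equation}\label{eq:markov}
\|\partial_if\|_{\Sigma'}\ll k^2M_i^{-1}\|f\|_{\Sigma'}.
\end{equation}
Taylor's formula also gives $\|g(\cdot+r/n)\|\le e^{O(k^2r/n)}\|g\|$ in $L^2[0,1]$. Applying this along the rays of $\Sigma$ from $n\mathbf e_1$, we obtain $\|\Phi\|_{\Sigma'}\ll\|\Phi\|_\Sigma$.

By \eqref{eq:hook}, $(-1)^y\theta_m(x,y)$ is obtained from $\Theta_m(x,y)$ by replacing powers with falling factorials. Hence the rank $r$ part of \eqref{eq:char} is $r!^{-2}\sum_{\mathbf a}\mathcal Q(\mathbf a)^2$. Here $\mathbf a\in\mathbb Z^{2r}$ satisfies $0\le a_i<M_i$ and $|\mathbf a|=n-r$, and for any $\mathbf z$,
\[
\mathcal Q(\mathbf a)=\prod_i(1+\partial_i)^{a_i}\Phi(0)=\Bigl(\prod_i(1+\partial_i)^{a_i}e^{-z_i\partial_i}\Phi\Bigr)(\mathbf z).
\]
In the operator on the right, the $z_i$ are treated as constants. Let $\mathbf z$ range over the cell defined by $|\mathbf z|=n$ and $a_i\le z_i<a_i+1$ for $i\ge2$. These cells are disjoint, have measure $1$ and lie in $\Sigma'$. On each cell, $|z_i-a_i|\le r\le\sqrt{M_i}$ for all $i$.

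It follows that $|(1+\xi)^{a_i}e^{-z_i\xi}|\le e$ on $|\xi|=1/(2\sqrt{M_i})$. The $j$th Taylor coefficient of this function is therefore at most $(6\sqrt{M_i})^j$ in modulus, the constant term being $1$. Minkowski's inequality and repeated use of \eqref{eq:markov} give
\[
\Bigl(\sum_{\mathbf a}\mathcal Q(\mathbf a)^2\Bigr)^{1/2}\le\prod_{i=1}^{2r}\bigl(1+O(k^2M_i^{-1/2})\bigr)\,\|\Phi\|_{\Sigma'}\ll\|\Phi\|_\Sigma,
\]
because $rk^2\le\sqrt N$. Squaring, dividing by $r!^2$ and summing over $r$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
(i) By \eqref{eq:stable} we may assume that $x=N/n\le1$. The properties of $\Psi_k$ listed after \eqref{eq:Psi} give $\Psi_k(x,1/n)-\Psi_k(x,0)\ll_kx/n^2$. Since $\Phi_{k,1}(1,0)\ne0$, the rank one term of \eqref{eq:J} gives $\Psi_k(x,0)\gg_kx$. Dividing proves the claim.

(ii) As $\hat\delta_k$ is positive and monotone, \eqref{eq:cardioid} shows that $\hat\delta_k(c)\gg_{A,\eps}1$ in this range. Theorem~\ref{thm:main} then gives
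\[
\mathcal R=1-\bigl(1+O_{A,\eps}(k^{-1/3})\bigr)\bigl(1-\Pi_k(n)\bigr).
\]
We have $1-\Pi_k(n)\le\min(1,k^3/n^2)$, so $k^{-1/3}(1-\Pi_k(n))\to0$ uniformly in $k$ as $n\to\infty$. Also $\Pi_k(n)=\exp(-k^3/(3n^2))+o(1)$ uniformly in $k$. Both claims follow.

(iii) By (i) and (ii), we may assume that $k$ is large and $c>\sqrt k$. Then $\mathcal I=[0,1/c]$ lies in a single chamber. Put $m_0=\lceil ck^5\rceil$. For $m\ge m_0$ and $0\le j\le m/c$, Lemma~\ref{lem:crude} gives
\[
I_k(m;j)\le I_k(m;\lfloor m/c\rfloor)\ll J_k(m;m/c)=\hat\delta_k(c)J_k(m;\infty).
\]
So Lemma~\ref{lem:interp} applies to $\Psi_k$ with $M\ll\hat\delta_k(c)$. Since $km_0/n\le2k^6/N\le2$, it gives
\[
\Psi_k(1/c,1/n)-\hat\delta_k(c)\ll\hat\delta_k(c)\,k^{12}/N^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:N1}
For $N=1$ we have
\[
I_k(n;1)=\binom{n-1}{k-1}^2\le\frac{n^{2k-2}}{(k-1)!^2}\,e^{-k(k-1)/n}.
\]
On the other hand, \eqref{eq:Phi} gives $\Phi_{k,1}(n-y,y)\gg n^{k-1}/(k-1)!$ for $0\le y\le n/(10k^2)$. If $k^2/n\to\infty$, then $\mathcal R\ll(k^2/n)e^{-k(k-1)/n}\to0$. Hence the criterion $k=o(n^{2/3})$ in (ii) does not extend to all $c$.
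\end{remark}

\end{document}
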